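\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Js}{J^{\mathrm{sat}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}

\title{Special fibres of Mustafin models of projective varieties}
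\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A configuration of lattices determines a model of every embedded projective variety over a discretely valued field, called its Mustafin model. Assuming a conjecture on Mustafin varieties, Hahn bounded the support of the special fibre for certain general configurations. We prove this conjecture in every dimension and over every discretely valued field. We then determine the components of the special fibre and their multiplicities, for every projective variety and for lattices with arbitrary elementary divisors, under an explicit and sharp genericity condition. Finally, we answer Hahn's question whether the ideal of the general special fibre is Borel-fixed: it is always fixed by the unipotent radical, but need not be fixed by the torus.
\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a vector space of dimension $d$ over a discretely valued field. A finite configuration $\Gamma$ of lattices in $V$ gives a degeneration $\M(\Gamma)$ of $\PP(V)$, its \emph{Mustafin variety}. The construction goes back to Mumford \cite{Mum} and Mustafin \cite{Mus}, and the special fibres were studied systematically in \cite{CHSW,HL}. The closure in $\M(\Gamma)$ of a subvariety $X\subset\PP(V)$ is the \emph{Mustafin model} $X(\Gamma)$. Hahn and Werner \cite{HW} introduced these models for plane curves, in order to construct vector bundles with strongly semistable reduction in the sense of Deninger and Werner \cite{DW}.

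Varieties of arbitrary dimension $r$ were treated by Hahn \cite{Hahn}. He considers $n+1$ general lattices having the same, pairwise distinct, elementary divisors with respect to a reference lattice. His main theorem says that the special fibre of $X(\Gamma)$ lies in those components of the special fibre of $\M(\Gamma)$ which project non-trivially to at most $r$ factors. The theorem is conditional on a conjecture describing the ideal of the latter fibre (Conjecture~\ref{conj}). This conjecture was known for $d=3$ by \cite{HW}. For $d=4$ it was verified by computer algebra in \cite{Hahn}, under restrictions on the elementary divisors and on the residue characteristic.

We first prove the conjecture in full (Theorem~\ref{thm-linear}). Our main theorem then replaces Hahn's conditional inclusion by an unconditional equality (Theorem~\ref{thm-main}): the special fibre of $X(\Gamma)$ has exactly $\binom{n+r}{r}$ components, these are explicit products of linear spaces, and each has multiplicity $\deg X$. We need no hypothesis on the residue field and no field extension, and the elementary divisors may vary from lattice to lattice. The only genericity condition is that the reduction of $X$ misses finitely many explicit linear spaces, and we show that this condition is sharp. The result is a special case of a formula valid for arbitrary, possibly repeated, elementary divisors (Theorem~\ref{thm-all}). The formula also gives the exact range in which Hahn's inclusion holds (Corollary~\ref{cor-length}).

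Hahn further asks whether the ideal of the general special fibre is Borel-fixed \cite[Remark~4.4]{Hahn}. We show that it is always fixed by the unipotent radical of the Borel group, and that it is Borel-fixed when the exponents of the elementary divisors avoid finitely many hyperplanes (Theorem~\ref{thm-unip}). In Hahn's setting, however, the answer is negative. For large $n$ it is negative for every curve of positive genus, and we classify the curves and hypersurfaces for which it can be positive (Theorem~\ref{thm-borel}). For other varieties we obtain a necessary condition, but no classification. Section~\ref{sec-syz} records the consequence of the main theorem for syzygy bundles.

Several of these results have counterparts for Groebner degenerations over a field without valuation. Conca \cite[Theorem~5.1]{Conca} showed that the ideal in Hahn's conjecture is the multigraded generic initial ideal of the diagonal. Cartwright and Sturmfels \cite[Theorem~2.1]{CS}, following Brion \cite{Brion}, showed that it is the only Borel-fixed ideal with its Hilbert function. Limits of cycles under torus actions are studied in \cite{KSZ}, and multigraded generic initial ideals of primes in \cite{CCC}. Unipotent invariance of general initial ideals with respect to a weight is due to Caviglia and Sbarra \cite[Theorem~3.2]{CaS}; see \cite{IVY} for generic initial ideals with respect to tropical term orders. In our setting neither $X$ nor the lattices need be defined over a field of constants, and the characteristic may be mixed.

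\section{Preliminaries}
Throughout, $K$ is a field with a discrete valuation $\val$, valuation ring $\OK$, uniformiser $\pi$ and arbitrary residue field $k$. We fix $n\ge0$. For $u=(u_0,\dots,u_n)\in\N^{n+1}$ we put $|u|=\sum u_l$. We write $\eps_0,\dots,\eps_n$ for the unit vectors and $\one$ for their sum.

\subsection{Lattice configurations}
Let $V$ be a $K$-vector space of dimension $d\ge2$. Fix a lattice $L\subset V$ with dual $L^*$, and put $\PP(L)=\operatorname{Proj}\Sym L^*$.

\begin{definition}
A \emph{frame} $\ell$ consists of a basis $\ell_{l0},\dots,\ell_{l,d-1}$ of $L^*$ for each $l=0,\dots,n$. A \emph{weight} $w$ consists of integers
\[0=w_{l0}\le w_{l1}\le\dots\le w_{l,d-1}\qquad(l=0,\dots,n).\]
It is \emph{strict} if all these inequalities are strict, and \emph{uniform} if $w_{li}=w_i$ does not depend on $l$. We let $L_l$ be the lattice whose dual has the basis $(\pi^{w_{li}}\ell_{li})_i$, and set $\Gamma=([L_0],\dots,[L_n])$. The homogeneous coordinates on $\PP(L_l)$ given by this basis are denoted by $x_{l0},\dots,x_{l,d-1}$.
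\end{definition}

By the elementary divisor theorem, every tuple of lattice classes arises in this way. The frames form the set $\mathrm{GL}_d(\OK)^{n+1}$. As in \cite{Hahn}, a \emph{general set} of frames is the preimage of a non-empty open subscheme of $\mathrm{GL}_{d,k}^{n+1}$. For finite $k$, such a set may acquire points only after an unramified extension.

\begin{remark}\label{rem-dict}
The lattices in \cite{Hahn} are $L_l=M_l\operatorname{diag}(\pi^{n_0},\dots,\pi^{n_{d-1}})L$, where $0=n_0<n_1<\dots<n_{d-1}$ and the $M_l\in\mathrm{GL}_d(\OK)$ are general. In our notation, $\ell_{li}$ is the $(d-i)$-th row of $M_l^{-1}$ and $w_{li}=n_{d-1}-n_{d-1-i}$. Thus Hahn's setting is that of strict uniform weights. Our variable $x_{li}$ is his $x_{d-i,l}$.
\end{remark}

\subsection{Mustafin models}
Let $X\subset\PP(V)$ be a closed subscheme of pure dimension $r\ge1$ and degree $e$. Let $R$ be its homogeneous coordinate ring, with Hilbert function $h$ and Hilbert polynomial $P$. The \emph{Mustafin model} $X(\Gamma)$ is the scheme-theoretic closure of the diagonally embedded $X$ in $\prod_l\PP(L_l)$. It is reduced if $X$ is. For $X=\PP(V)$ it is the Mustafin variety $\M(\Gamma)$.

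The model is defined by the ideal $I\subset\OK[x]$ whose part of multidegree $u$ is the kernel of
\begin{equation}\label{eq-subst}
\OK[x]_u\longrightarrow R_{|u|},\qquad x_{li}\longmapsto\pi^{w_{li}}\ell_{li}.
\end{equation}
The \emph{ideal of the special fibre} $X(\Gamma)_k$ is the image $J$ of $I$ in $k[x]$. We write $\Js$ for its saturation with respect to the irrelevant ideal. The image of \eqref{eq-subst} is a lattice in $R_{|u|}$, so
\begin{equation}\label{eq-hilb}
\dim_k(k[x]/J)_u=h(|u|)\qquad\text{for all }u.
\end{equation}

The \emph{length} of a component of $\M(\Gamma)_k$ is the number of factors in which its image has positive dimension. The union of the components of length at most $r$ is denoted by $\M(\Gamma)_{k,\le r}$.

\subsection{Transversal frames}
Let $\mathcal X$ be the closure of $X$ in $\PP(L)$. Its special fibre $X_k$ has pure dimension $r$ and degree $e$. For $u\in\{0,\dots,d\}^{n+1}$ consider the linear space
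\[E_u=\{\ell_{li}=0\text{ for all }l\text{ and all }i<u_l\}\subset\PP(L)_k.\]

\begin{definition}
A frame is \emph{$X$-transversal} if $X_k\cap E_u=\emptyset$ whenever $|u|=r+1$.
\end{definition}

For $X=\PP(V)$, this says that the forms $\ell_{li}$ with $i<u_l$ are a basis of $L^*$ whenever $|u|=d$.

\begin{lemma}\label{lem-trans}
For an $X$-transversal frame, $X_k\cap E_u$ has pure dimension $r-|u|$ if $|u|\le r$, and is empty otherwise. The $X$-transversal frames form a general set, which is non-empty if $|k|>e\binom{n+r}{r}$.
\end{lemma}

\begin{proof}
Emptiness for $|u|>r$ is clear. If $|u|\le r$, every component of $X_k\cap E_u$ has dimension at least $r-|u|$. A component of larger dimension would meet $E_{u'}$ for any $u'\ge u$ with $|u'|=r+1$.

Transversality is an open condition on $\ell\bmod\pi$, because $X_k$ is proper. To satisfy it, choose the reductions of the $\ell_{li}$ one at a time, in lexicographic order. We require $\ell_{li}$ to be independent of $\ell_{l0},\dots,\ell_{l,i-1}$. We also require it not to vanish on any component of $X_k\cap E_u$, for all $u=(u_0,\dots,u_{l-1},i,0,\dots,0)$ with $|u|\le r$. By induction these intersections are proper, so each has at most $e$ components. Hence we must avoid at most $1+e\binom{n+r}{r}$ proper subspaces, which is possible if this number is at most $|k|$. The same argument over $\overline k$ shows that the open subscheme is never empty.
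\end{proof}

\subsection{Borel-fixed ideals}
Let $U$ be the algebraic group generated by the substitutions $x_{li}\mapsto x_{li}+\tau x_{lj}$ with $j>i$. The \emph{Borel group} is generated by $U$ and the diagonal torus. Thus an ideal is Borel-fixed if and only if it is monomial and fixed by $U$.

The \emph{level} of a point $y\in\prod_l\PP(L_l)_k$ is the vector $m$ with $m_l=\max\{i:x_{li}(y)\ne0\}$. The points of level $m$ form a single $U$-orbit, with closure
\[\Pi_m=V(\mathfrak p_m)\cong\PP^{m_0}_k\times\dots\times\PP^{m_n}_k,\qquad \mathfrak p_m=\langle x_{li}:i>m_l\rangle.\]
Similarly, the \emph{level} of a monomial is the vector $m$ in which $m_l$ is the largest $i$ such that $x_{li}$ occurs, and $m_l=0$ if none occurs. For $r\le d-1$ we put
\[Z_r=\bigcap_{|m|=r}\mathfrak p_m.\]
A monomial of level $m$ lies outside $Z_r$ exactly when $|m|\le r$. Hence $Z_r$ is generated by the monomials $\prod_{l:\,m_l>0}x_{l,m_l}$ with $|m|>r$.

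\begin{lemma}\label{lem-count}
We have $\dim_k(k[x]/Z_r)_u=\binom{|u|+r}{r}$.
\end{lemma}

\begin{proof}
For $i\le d-1$, the number of monomials of degree $u_l$ and level $i$ in the $l$-th set of variables is the coefficient of $q^i$ in $(1-q)^{-u_l}$. The required dimension is therefore the sum of the coefficients of $1,q,\dots,q^r$ in $(1-q)^{-|u|}$.
\end{proof}

\subsection{Cycles and multiplicities}\label{sec-cycles}
We write $[Y]$ for the fundamental cycle of a scheme $Y$. All identities of cycles below are equalities, and not merely rational equivalences. We use two standard facts.

First, let $\varphi\colon\cY\to\cY'$ be a morphism of flat projective $\OK$-schemes which induces an isomorphism of generic fibres of pure dimension $r$. Then both special fibres have pure dimension $r$, and $\varphi_*[\cY_k]=[\cY'_k]$; see \cite[Proposition~1.4, Lemma~1.7.2 and \S20.1]{Ful}.

Second, let $(f,g)$ be a system of parameters of a noetherian local ring $A$, split into two sequences. The associativity formula for Hilbert--Samuel multiplicities \cite{Lech} states that
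\begin{equation}\label{eq-assoc}
\mult(f,g;A)=\sum_{\mathfrak q}\mult(f;A_{\mathfrak q})\,\mult(g;A/\mathfrak q),
\end{equation}
where $\mathfrak q$ runs over the minimal primes of $\langle f\rangle$ with $\dim A_{\mathfrak q}+\dim A/\mathfrak q=\dim A$.

\section{Hahn's conjecture on Mustafin varieties}
Under the dictionary of Remark~\ref{rem-dict}, the ideal called $I_v$ in \cite{Hahn} is $\mathfrak p_m$ with $m_l=d-1-v_l$. The conjecture then reads as follows.

\begin{conjecture}[{\cite[Conjecture~3.2]{Hahn}}]\label{conj}
For a strict uniform weight and a general frame, the ideal of $\M(\Gamma)_k$ is $Z_{d-1}$. In particular, the primary components, that is, those mapping birationally to a factor, are the $\Pi_{(d-1)\eps_l}$.
\end{conjecture}

We prove a stronger statement, with an explicit general set.

\begin{theorem}\label{thm-linear}
Let $X\subset\PP(V)$ be a linear subspace of dimension $r$. For every strict weight and every $X$-transversal frame, we have $J=Z_r$. In particular, Conjecture~\ref{conj} holds over every discretely valued field.
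\end{theorem}

\subsection{Proof of Theorem~\ref{thm-linear}}
As in \cite{Conca,Hahn}, it is enough to exhibit relations and to compare Hilbert functions. Let $\Lambda$ be the image of $L^*$ in $R_1$, so that $\mathcal X=\operatorname{Proj}\Sym\Lambda$. Let $m\in\{0,\dots,d-1\}^{n+1}$ satisfy $|m|>r$, and put $S=\{l:m_l>0\}$. The forms $\ell_{li}$ with $i<m_l$ have no common zero on $X_k$. They therefore generate $\Lambda/\pi\Lambda$, and hence $\Lambda$. So for each $j\in S$ we have a relation
\[\ell_{j,m_j}=\sum_{l\in S}\sum_{i<m_l}c_{jli}\,\ell_{li}\quad\text{in }R_1,\qquad c_{jli}\in\OK.\]
Thus the rows of the following square matrix sum to zero, and we obtain in $R$ the identity
\begin{equation}\label{eq-det}
\det\Bigl(\delta_{jl}\,\ell_{l,m_l}-\sum_{i<m_l}c_{jli}\,\ell_{li}\Bigr)_{j,l\in S}=0.
\end{equation}
Multiplying the $l$-th column by $\pi^{w_{l,m_l}}$, we see that the multihomogeneous polynomial
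\[\det\Bigl(\delta_{jl}\,x_{l,m_l}-\sum_{i<m_l}c_{jli}\,\pi^{w_{l,m_l}-w_{li}}x_{li}\Bigr)_{j,l\in S}\]
lies in $I$. Since $w$ is strict, it reduces to $\prod_{l\in S}x_{l,m_l}$ modulo $\pi$. Hence $Z_r\subset J$. The two ideals have the same Hilbert function by \eqref{eq-hilb} and Lemma~\ref{lem-count}, so they are equal. The case $X=\PP(V)$, together with Lemma~\ref{lem-trans}, gives the conjecture.\qed

\begin{corollary}\label{cor-basis}
Let $\ell$ be $\PP(V)$-transversal. Under $x_{li}\mapsto\ell_{li}$, the monomials of multidegree $u$ outside $Z_{d-1}$ map to an $\OK$-basis of $\Sym^{|u|}L^*$.
\end{corollary}

\begin{proof}
The images of all monomials of multidegree $u$ span. For $X=\PP(V)$, equation \eqref{eq-det} writes $\prod_{l\in S}\ell_{l,m_l}$ as an $\OK$-linear combination of products $\prod_{l\in S}\ell_{l,i_l}$ with $\sum i_l<|m|$. By induction on the sum of the second indices, the monomials outside $Z_{d-1}$ already span. By Lemma~\ref{lem-count}, their number is the rank.
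\end{proof}

\subsection{Sharpness of the general set}
For the smallest strict weight, transversality describes the exact locus on which the conjectured equality holds.

\begin{proposition}
Let $n\ge2$ and $w_{li}=i$. The ideal of $\M(\Gamma)_k$ is $Z_{d-1}$ if and only if the frame is $\PP(V)$-transversal.
\end{proposition}

\begin{proof}
One direction is Theorem~\ref{thm-linear}. Suppose that the ideal is $Z_{d-1}$. For $|u|=d$, let $\theta(u)\ge0$ be the valuation of the determinant of the forms $\ell_{li}$, $i<u_l$, in a basis of $L^*$. We must show that $\theta=0$.

For any $m$, a common zero $p\in\PP(V)(K)$ of the forms $\ell_{li}$, $i<m_l$, specialises to a point of $\M(\Gamma)_k$ of level at least $m$. This forces $|m|\le d-1$, so $\theta$ is finite. If $|m|=d-1$, the level is exactly $m$. Since $w_{li}=i$, we then get
\begin{equation}\label{eq-dom}
\val\ell_{l,m_l+1}(p)\ge\val\ell_{l,m_l}(p)\qquad\text{whenever }m_l\le d-2.
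\end{equation}

Let $|v|=d-2$ and let $l,l',j$ be distinct. Write $[\,\cdot\,,\cdot\,]$ for the determinant of the $d-2$ forms belonging to $v$ followed by two further forms. Put $f=\ell_{l,v_l}$, $f'=\ell_{l,v_l+1}$, $g=\ell_{l',v_{l'}}$ and $g'=\ell_{j,v_j}$. The functional $[\,\cdot\,,g]$ is a multiple of evaluation at the point $p$ belonging to $m=v+\eps_{l'}$. So \eqref{eq-dom} gives $\val[f',g]\ge\val[f,g]$, and likewise $\val[f',g']\ge\val[f,g']$. The Pl\"ucker relation $[f,f'][g,g']=[f,g][f',g']-[f,g'][f',g]$ now yields
\[\theta(v+2\eps_l)+\theta(v+\eps_{l'}+\eps_j)\ge\theta(v+\eps_l+\eps_{l'})+\theta(v+\eps_l+\eps_j).\]
Adding the same inequality with $l$ and $l'$ exchanged, we find
\[\theta(v+2\eps_l)+\theta(v+2\eps_{l'})\ge2\,\theta(v+\eps_l+\eps_{l'}).\]
Among the maximisers of $\theta$, choose $u$ with $\sum u_l^2$ largest. If two entries $u_l,u_{l'}$ were positive, both $u\pm(\eps_l-\eps_{l'})$ would be maximisers, and one of them would have a larger sum of squares. Hence $u=d\eps_l$ for some $l$, and $\theta(u)=0$.
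\end{proof}

\section{Mustafin models of projective varieties}
We first recall the result that we improve.

\begin{theorem}[{\cite[Theorem~4.3]{Hahn}}]\label{thm-old}
Assume Conjecture~\ref{conj}. Let $k$ be perfect, $X$ a geometrically irreducible variety, and $w$ strict and uniform. After a finite unramified extension of $K$, the inclusion of sets $X(\Gamma)_k\subset\M(\Gamma)_{k,\le r}$ holds for general frames.
\end{theorem}

For plane curves and $w=(0,1,2)$, the components were determined in \cite[Theorem~3.4]{HW}. The following is our main theorem. The proofs for this section are given in Subsection~\ref{sec-proof}.

\begin{theorem}\label{thm-main}
Let $K$ be any discretely valued field, and let $X\subset\PP(V)$ have pure dimension $r$ and degree $e$.
\begin{enumerate}
\item For every $X$-transversal frame and every strict weight,
\[[X(\Gamma)_k]=e\sum_{|m|=r}[\Pi_m].\]
Thus the reduced special fibre is $V(Z_r)$, and it has exactly $\binom{n+r}{r}$ components.
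\item If a frame is not $X$-transversal, there is a finite extension $K'$ of $K$ such that the special fibre over $K'$ for the weight $w_{li}=i$ is not supported on $V(Z_r)$.
\end{enumerate}
\end{theorem}

In (2), the lattices are formed with a uniformiser of $K'$.

For weights that are not strict, the special fibre retains more of the geometry of $X_k$. A \emph{block} for $l$ is a maximal interval of $\{0,\dots,d-1\}$ on which $i\mapsto w_{li}$ is constant. Let $\beta=(\beta_0,\dots,\beta_n)$ be a choice of one block $\beta_l=\{a_l,\dots,b_l\}$ for each $l$, and put $a=a(\beta)=(a_0,\dots,a_n)$. Let
\[C_\beta=\Bigl\{y\in\prod_l\PP(L_l)_k:\text{ the level of }y\text{ lies in }\beta_0\times\dots\times\beta_n\Bigr\},\qquad\PP_\beta=\prod_l\PP_k^{\,b_l-a_l}.\]
The locally closed subvarieties $C_\beta$ partition the product. We have maps
\[q_\beta\colon C_\beta\to\PP_\beta,\qquad p_\beta\colon E_a\dashrightarrow\PP_\beta,\]
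whose $l$-th components are $(x_{li})_{i\in\beta_l}$ and $(\ell_{li})_{i\in\beta_l}$ respectively. The map $q_\beta$ is a vector bundle of rank $|a|$, with fibre coordinates $x_{li}$, $i<a_l$. The map $p_\beta$ is defined on
\[E_\beta^\circ=E_a\setminus\bigcup_lE_{a+|\beta_l|\eps_l}.\]
Suppose that the frame is $X$-transversal and $|a|\le r$. By Lemma~\ref{lem-trans}, the intersection cycle $X_k\cdot E_a$ is defined, and all its generic points lie in $E^\circ_\beta$. It is effective of degree $e$. As usual, $p_{\beta*}$ sends a subvariety to the closure of its image, multiplied by the degree of the map, and sends it to zero if the dimension drops.

\begin{theorem}\label{thm-all}
For every $X$-transversal frame and every weight,
\[[X(\Gamma)_k]=\sum_{\beta:\ |a(\beta)|\le r}\overline{q_\beta^*\,p_{\beta*}\bigl(X_k\cdot E_{a(\beta)}\bigr)},\]
where the bar denotes closure in $\prod_l\PP(L_l)_k$.
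\end{theorem}

\begin{corollary}\label{cor-length}
Let the frame be both $X$-transversal and $\PP(V)$-transversal. If $w_{l1}>0$ for all $l$, then $X(\Gamma)_k\subset\M(\Gamma)_{k,\le r}$ as sets. If $w_{l1}=0$ for all $l$ and $n\ge r$, this inclusion fails.
\end{corollary}

\begin{remark}
The inclusion is trivial for $n<r$. For $n\ge r$ and exponents $0=n_0\le n_1\le\dots\le n_{d-1}$, the corollary says that the conclusion of Theorem~\ref{thm-old} holds if and only if $n_{d-2}<n_{d-1}$.
\end{remark}

\subsection{Technical lemmata}
Fix an $X$-transversal frame and any weight. We add the reference lattice to the configuration: let $\cY$ be the closure of $X$ in $\PP(L)\times\prod_l\PP(L_l)$. For each $\beta$ put
\[F_\beta=E_\beta^\circ\times_{\PP_\beta}C_\beta\subset\PP(L)_k\times\prod_l\PP(L_l)_k.\]
These sets are pairwise disjoint, and $F_\beta$ is a vector bundle of rank $|a(\beta)|$ over $E_\beta^\circ$.

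\begin{lemma}\label{lem-support}
Every generic point of $\cY_k$ lies in some $F_\beta$ with $|a(\beta)|\le r$.
\end{lemma}

\begin{proof}
Whenever $w_{li}\le w_{lj}$, the equation
\[x_{lj}\ell_{li}=\pi^{w_{lj}-w_{li}}x_{li}\ell_{lj}\]
holds on $\cY$. Let $(p,y)$ be a geometric point of $\cY_k$ with $y\in C_\beta$. For each $l$, apply this equation with some $j\in\beta_l$ for which $x_{lj}(y)\neq0$. We find that $\ell_{li}(p)=0$ for $i<a_l$, and that there is a scalar $\lambda_l$ with $\ell_{li}(p)=\lambda_lx_{li}(y)$ for $i\in\beta_l$.

Put $T=\{l:\lambda_l=0\}$. Then $p\in X_k\cap E_u$ for $u=a+\sum_{l\in T}|\beta_l|\eps_l$. By Lemma~\ref{lem-trans}, we have $|u|\le r$, and this set has dimension $r-|u|$. The point $p$ determines the $l$-th component of $q_\beta(y)$ for $l\notin T$. So for fixed $p$, the point $y$ varies in dimension at most $|a|+\sum_{l\in T}(|\beta_l|-1)=|u|-|T|$. The points with given $\beta$ and $T$ thus form a set of dimension at most $r-|T|$. As $\cY_k$ has pure dimension $r$, we have $T=\emptyset$ at its generic points.
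\end{proof}

\begin{lemma}\label{lem-mult}
Let $|a(\beta)|\le r$. The part of $[\cY_k]$ with generic points in $F_\beta$ is the closure of the pullback of $X_k\cdot E_{a(\beta)}$ to $F_\beta$.
\end{lemma}

\begin{proof}
Choose $j_l\in\beta_l$ for each $l$. Let $\Omega\subset\PP(L)\times\prod_l\PP(L_l)$ be the open subscheme on which all $\ell_{l,j_l}$ and all $x_{l,j_l}$ are non-zero. These open sets cover $F_\beta$, so we may work in one of them. Put $s_{li}=\ell_{li}/\ell_{l,j_l}$ and $z_{li}=x_{li}/x_{l,j_l}$, and let $\mathcal X^\circ\subset\mathcal X$ be the locus where all $\ell_{l,j_l}$ are non-zero. Over $\mathcal X^\circ$, the equations
\[z_{li}=\pi^{w_{li}-w_{l,j_l}}s_{li}\qquad(i\ge a_l)\]
define a closed subscheme $\mathcal A\cong\mathcal X^\circ\times\mathbb A^{|a|}$ of $\Omega$, with affine coordinates $z_{li}$, $i<a_l$. Let $\mathcal W\subset\mathcal A$ be the zero scheme of the sequence $f$ of the $|a|$ functions
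\[f_{li}=s_{li}-\pi^{w_{l,j_l}-w_{li}}z_{li}\qquad(i<a_l).\]
Over $K$ these equations eliminate the affine coordinates. Hence $f$ is a regular sequence on $\mathcal A_K$, and $\mathcal W_K=\cY_K\cap\Omega$. Modulo $\pi$ we have $f_{li}=s_{li}$, so
\[\mathcal W_k=(\mathcal X^\circ_k\cap E_a)\times\mathbb A^{|a|}.\]
This is the part of $F_\beta\cap\Omega$ lying over $X_k$, and it has pure dimension $r$.

Let $\eta$ be a generic point of $\mathcal W_k$ and $A=\mathcal O_{\mathcal A,\eta}$. The scheme $\mathcal A$ is flat over $\OK$, and its special fibre has pure dimension $r+|a|$. So $\dim A=|a|+1$, and $(\pi,f)$ is a system of parameters. By Krull's height theorem, no minimal prime of $\langle f\rangle$ contains $\pi$. Thus $\mathcal W$ and $\cY\cap\Omega$ have the same support.

We compute $\mult(\pi,f;A)$ by \eqref{eq-assoc} in two ways. Taking $\pi$ first gives the coefficient of $\eta$ in $(X_k\cdot E_a)\times\mathbb A^{|a|}$. Now take $f$ first. The minimal primes $\mathfrak q$ of $\langle f\rangle$ correspond to the components of $\cY$ through $\eta$. As $f$ is regular in $A_{\mathfrak q}$, the number $\mult(f;A_{\mathfrak q})$ is the length of $\mathcal O_{\cY,\mathfrak q}$. The sum is therefore the length of $\mathcal O_{\cY,\eta}/\pi$, which is the coefficient of $\eta$ in $[\cY_k]$.
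\end{proof}

\subsection{Proofs of the main results}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
By Subsection~\ref{sec-cycles}, $[X(\Gamma)_k]$ is the pushforward of $[\cY_k]$ under the projection forgetting $\PP(L)$. By Lemmata~\ref{lem-support} and~\ref{lem-mult}, $[\cY_k]$ is the sum of the closures of the pullbacks of the $X_k\cdot E_{a(\beta)}$ to the $F_\beta$. The projection $F_\beta\to C_\beta$ is the base change of $p_\beta$ along the vector bundle $q_\beta$. This base change preserves the fibre dimension and the degree of the restriction of $p_\beta$ to any subvariety. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(1) For a strict weight, every block has one element. Hence $\PP_\beta=\operatorname{Spec}k$ and $\overline{C_\beta}=\Pi_a$. The pushforward of $X_k\cdot E_a$ to $\operatorname{Spec}k$ vanishes if $|a|<r$, and equals its degree $e$ if $|a|=r$. Now apply Theorem~\ref{thm-all}.

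(2) Choose a closed point of $X_k\cap E_u$ with $|u|=r+1$. Since $\mathcal X$ is flat, this point lifts to a point $p\in\mathcal X(\mathcal O_{K'})$, for some finite extension $K'$ with a prolongation of the valuation. Represent $p$ by a primitive vector. The values $\ell_{li}(p)$ with $i<u_l$ have positive valuation. After adjoining a $d$-th root of a uniformiser, we may assume that they are divisible by $\pi'^{\,d}$, where $\pi'$ is a uniformiser of $K'$. On the other hand, for each $l$ some $\ell_{lj}(p)$ is a unit, so that $\pi'^{\,j}\ell_{lj}(p)$ is not divisible by $\pi'^{\,d}$. Hence the specialisation of $p$ in the Mustafin model satisfies $x_{li}=0$ for $i<u_l$. Its level is at least $u$, so it lies outside $V(Z_r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-length}]
Suppose that all $w_{l1}>0$, so that $\{0\}$ is a block for each $l$. A component $D$ of $X(\Gamma)_k$ occurs in the term of some $\beta$ in Theorem~\ref{thm-all}. The set $S=\{l:a_l>0\}$ has at most $r$ elements. In each factor outside $S$, the image of $D$ is the point $(1:0:\dots:0)$; let $o$ be the tuple of these points. In particular $S\ne\emptyset$. With $\Gamma_S=([L_l])_{l\in S}$, we get $D\subset D'\times\{o\}$ for some component $D'$ of $\M(\Gamma_S)_k$. By Theorem~\ref{thm-all} for $\PP(V)$, the component $D'$ occurs in the term of some tuple of blocks indexed by $S$. Extending this tuple by the blocks $\{0\}$, we see that $D'\times\{o\}$ occurs in $[\M(\Gamma)_k]$. Its length is at most $r$.

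Now suppose that all $w_{l1}=0$ and $n\ge r$. Take the tuple $\beta$ with $a(\beta)=0$, so that $0,1\in\beta_l$ for all $l$. Let $W$ be a component of $X_k$ and $S$ any set of $r$ indices. The forms $\ell_{l0}$, $l\in S$, have a finite non-empty set of common zeros on $W$. By transversality, no $\ell_{l1}$ with $l\in S$ vanishes at any of them. The map $(\ell_{l0}/\ell_{l1})_{l\in S}\colon W\dashrightarrow\mathbb A^r$ thus has a finite non-empty fibre, so it is generically finite and dominant. Hence $\overline{p_\beta(W)}$ gives a component of $X(\Gamma)_k$. Since $S$ was arbitrary, its image in each of the $n+1>r$ factors has positive dimension.
\end{proof}

\section{The ideal of the special fibre}
For strict weights, Theorem~\ref{thm-main} shows that the reduced special fibre is Borel-fixed, and that the special fibre is non-reduced as soon as $e>1$. We now turn to the question in \cite[Remark~4.4]{Hahn}, which concerns the ideal $J$ itself.

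\begin{theorem}\label{thm-unip}
For every $X$ and $n$ there is a general set $\cG$ of frames such that the following holds for all $\ell\in\cG$ and all strict weights $w$.
\begin{enumerate}
\item The ideal $J$ depends only on $w$ and $\ell\bmod\pi$, and it is fixed by $U$. Every embedded component of $X(\Gamma)_k$ is supported on some $\Pi_m$ with $|m|<r$.
\item If $w$ lies outside a finite union of affine hyperplanes, which does not depend on $\ell$, then $J$ is Borel-fixed and independent of $\ell\in\cG$.
\end{enumerate}
\end{theorem}

The next theorem shows that these hyperplanes often contain all the weights considered in \cite{Hahn}. It refers to the set $\cG$ constructed in Subsection~\ref{sec-setup}. By a rational normal curve we mean a curve which, over $\overline K$, is a rational normal curve in its linear span.

\begin{theorem}\label{thm-borel}
Let $X$ be geometrically integral. For all $n$ beyond a bound depending only on $X$, all strict uniform weights and all $\ell\in\cG$, the following holds.
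\begin{enumerate}
\item If $J$, or only the subscheme $X(\Gamma)_k$, is Borel-fixed, then $\chi(X,\mathcal O_X)=1$.
\item If $J$ is Borel-fixed and $X$ is a curve, then $X$ is a rational normal curve.
\item If $J$ is Borel-fixed and $X$ is a hypersurface, then its degree is $1$ or $d-1$.
\end{enumerate}
Conversely, let $X$ be a rational normal curve or a hypersurface of degree $1$ or $d-1$. Then there are integers $0=w_0<\dots<w_{d-1}$ for which $J$ is Borel-fixed for all $n$ and all $\ell\in\cG$.
\end{theorem}

The failure is already visible for a conic, with the weight used in \cite{HW}.

\begin{example}
Let $X=V(F)\subset\PP^2$ be a conic, with $F\in\Sym^2L^*$ primitive. Let $n\ge1$ and $w=(0,1,2)$, and take a frame that is transversal for $X$ and for $\PP^2$. For $l\ne l'$, Corollary~\ref{cor-basis} gives $F=\sum_{i+j\le2}\alpha_{ij}\ell_{li}\ell_{l'j}$ with $\alpha_{ij}\in\OK$. Evaluating at the point $E_{i\eps_l+j\eps_{l'}}$ shows that $\alpha_{ij}$ is a unit for $i+j=2$. Reducing $\pi^2F$, we obtain the trinomial
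\[\overline\alpha_{20}\,x_{l2}x_{l'0}+\overline\alpha_{11}\,x_{l1}x_{l'1}+\overline\alpha_{02}\,x_{l0}x_{l'2}\in J.\]
If $\Js$ were monomial, it would contain all three terms, for all $l\ne l'$. Then $X(\Gamma)_k$ would be a subscheme of $V(Z_1)$ on the chart where all $x_{l0}\neq0$. This is impossible, since its components have multiplicity two.
\end{example}

\subsection{Formal set-up}\label{sec-setup}
Only finitely many monomial ideals have the Hilbert function \eqref{eq-hilb}, by \cite{Mac}. Passing to initial ideals, we find $t\ge2$ such that every ideal with this Hilbert function is generated in multidegrees $u\le t\one$. In the Segre embedding, $X(\Gamma)_k$ has Hilbert polynomial $s\mapsto P((n+1)s)$. By Gotzmann's regularity theorem \cite{Got}, its Hilbert function agrees with this polynomial beyond a bound depending only on the polynomial. After enlarging $t$, we therefore have for all frames and weights
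\begin{equation}\label{eq-sat}
J_{t\one}=\Js_{t\one}\qquad\text{and}\qquad\dim_k(k[x]/J)_{t\one}=P((n+1)t).
\end{equation}

Fix a basis of $L^*$ and a basis of each $R_s$, independently of $n$. Let $u\le t\one$, and let $B$ be a set of $h(|u|)$ monomials of multidegree $u$, listed in some order. Let $\Delta_B(\ell)$ be the determinant of their images in $R_{|u|}$ under $x_{li}\mapsto\ell_{li}$. This is a polynomial over $K$ in the coordinates of $\ell$. Let $c_B\in\mathbb Z\cup\{\infty\}$ be the least valuation of one of its coefficients.

We define $\cG$ as the set of frames which are transversal for $X$ and for $\PP(V)$, and which satisfy $\val\Delta_B(\ell)=c_B$ for all $u\le t\one$ and all $B$. The last condition is the non-vanishing of finitely many non-zero polynomials over $k$, so $\cG$ is a general set.

Give $x_{li}$ the weight $w_{li}$, and let $w(B)$ be the weight of the product of the monomials in $B$. Let $\kappa_u$ be the minimum of $c_B+w(B)$ over all $B$ in multidegree $u$, and call $B$ \emph{optimal} if it attains this minimum. The polynomials $Q_B=\pi^{w(B)-\kappa_u}\Delta_B$ have coefficients in $\OK$.

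\begin{lemma}\label{lem-pluecker}
Let $\ell\in\cG$ and $u\le t\one$.
\begin{enumerate}
\item The reductions of the $Q_B(\ell)$ are the Pl\"ucker coordinates of the quotient $k[x]_u\to(k[x]/J)_u$.
\item The space $J_u$ is spanned by monomials if and only if there is a unique optimal $B$. In that case it is spanned by the monomials outside $B$.
\item If $w$ is uniform, $u$ is a multiple of $\one$ and $J_u$ is spanned by monomials, then $J_u$ is invariant under all permutations of the $n+1$ factors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the image of \eqref{eq-subst}, so that $M/\pi M=(k[x]/J)_u$. The top exterior power of $M$ is generated by the elements $\pi^{w(B)}\Delta_B(\ell)$, so it equals $\pi^{\kappa_u}\OK$. This proves (1). The coordinate indexed by $B$ is non-zero exactly when $B$ is optimal, which gives (2). Under the assumptions of (3), permuting the factors preserves both $c_B$ and $w(B)$, and hence fixes the unique optimal set.
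\end{proof}

\subsection{Proof of Theorem~\ref{thm-unip}}
The ideal $J$ is generated by the $J_u$ with $u\le t\one$. As the $Q_B$ have integral coefficients, Lemma~\ref{lem-pluecker} shows that these spaces depend only on $w$ and $\ell\bmod\pi$.

Let $\sigma$ be the substitution $x_{li}\mapsto x_{li}+\tau x_{lj}$, where $j>i$ and $\tau$ is an indeterminate. Precomposing \eqref{eq-subst} with $\sigma$ has the same effect as replacing $\ell_{li}$ by
\[\ell_{li}+\tau\pi^{w_{lj}-w_{li}}\ell_{lj}.\]
Since $w$ is strict, this replacement changes neither $\ell$ nor the $Q_B(\ell)$ modulo $\pi$. Thus the quotient map and its composite with $\sigma$ have the same Pl\"ucker coordinates, and $\sigma$ fixes $J_u$. Hence $U$ fixes $J$. Being connected, $U$ fixes every associated subvariety of $X(\Gamma)_{\overline k}$. It has finitely many orbits, so each such subvariety is an orbit closure $\Pi_m$. This proves (1).

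For (2), exclude the hyperplanes $c_B+w(B)=c_{B'}+w(B')$, for all $B,B'$ in the same multidegree $u\le t\one$ which have finite $c_B,c_{B'}$ and different products. These are proper hyperplanes, because two different monomials of the same multidegree differ in the exponent of some $x_{li}$ with $i\ge1$. For the remaining weights, all optimal sets in a given multidegree have the same product. The Pl\"ucker vector is then an eigenvector of the torus, so $J_u$ is spanned by monomials. By Lemma~\ref{lem-pluecker}, it does not depend on $\ell$. Together with (1), this proves (2).\qed

\subsection{Proof of Theorem~\ref{thm-borel}}
Put $N=n+1$, and take $N$ so large that $h(N)=P(N)<\binom{N}{r+1}$. The \emph{support} of a monomial of level $m$ is the set $\{l:m_l>0\}$.

\smallskip
\noindent\emph{Proof of (1).} The ideal $\Js$ is Borel-fixed, hence monomial. It is the saturation of the ideal generated by $J_{t\one}$. By \eqref{eq-sat} and Lemma~\ref{lem-pluecker}, it is therefore invariant under permutations of the factors. Its associated primes are among the $\mathfrak p_m$, so the $x_{l0}$ are non-zero-divisors modulo $\Js$.

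Suppose that a monomial outside $\Js$ has support of size greater than $r$. Passing to a divisor and multiplying by suitable $x_{l0}$, we obtain such a monomial of multidegree $\one$ with support of size exactly $r+1$. Its orbit under permutations has at least $\binom N{r+1}>h(N)$ elements, which contradicts \eqref{eq-hilb}. So all supports have size at most $r$. Counting the monomials of multidegree $t\one$ outside $\Js$ by their support gives
\[P(Nt)=1+\sum_{s=1}^r\nu_s\binom Ns\]
with integers $\nu_s$. Now $r!\binom Ns$ is divisible by $N$ for $1\le s\le r$, and $r!P$ has integer coefficients. Hence $N$ divides $r!(P(0)-1)$. For large $N$ this forces $\chi(X,\mathcal O_X)=P(0)=1$.

\smallskip
\noindent\emph{Proof of (2) and (3).} Let $\Sigma$ be the set of tuples $(i_0,\dots,i_n)$ with $\prod_lx_{l,i_l}\notin J$. It is closed under permutations by Lemma~\ref{lem-pluecker}, and under lowering entries because $J$ is Borel-fixed. As above, its tuples have at most $r$ non-zero entries. Let $\Sigma_s$ consist of the tuples in $\Sigma$ whose non-zero entries are exactly the first $s$. Then
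\[P(N)=1+\sum_{s=1}^r|\Sigma_s|\binom Ns,\qquad|\Sigma_s|\le(d-1)^s.\]
Since $P(N)=e\binom Nr+O(N^{r-1})$, we obtain $|\Sigma_r|=e$ for $N$ beyond a bound depending only on $P$ and $d$.

If $r=1$, it follows that at least $e+1$ of the variables $x_{0i}$ lie outside the monomial ideal $J$. So $h(1)\ge e+1$. A geometrically integral curve of degree $e$ whose span has dimension at least $e$ is a rational normal curve.

If $r=d-2$, we use that $J\supset Z_{d-1}$ by Theorem~\ref{thm-linear}. The $r$ positive entries of a tuple in $\Sigma_r$ thus have sum at most $r+1$. They form either $(1,\dots,1)$ or one of the $r$ permutations of $(2,1,\dots,1)$. The two closure properties of $\Sigma$ give $e=1$ or $e=r+1=d-1$.

\smallskip
\noindent\emph{The converse for curves.} Linear spaces are covered by Theorem~\ref{thm-linear}. In the other cases it suffices, by Theorem~\ref{thm-unip}, to make $J$ monomial. Let $X$ be a rational normal curve of degree $e\ge2$, so that $h(s)=es+1$. If $f,g\in R_1$ have no common zero on $X$, then $fR_1\cap gR_1=Kfg$, and hence $R_2=fR_1+gR_1$. Consequently $c_B<\infty$ for each of the following sets $B$, where $l\neq l'$ and $0\le j\le e$:
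\[\{x_{lj}\}_j,\qquad\{x_{l0}x_{l'j},\,x_{lj}x_{l'0}\}_j,\qquad\{x_{l0}x_{lj},\,x_{l1}x_{lj}\}_j.\]
The differences of the finite numbers $c_{B'}$ in multidegrees with $|u|\le2$ are bounded by a constant $c$ independent of $n$. Take $w_1=3C$, $w_i=4C+i$ for $2\le i\le e$, and $w_i=8C+i$ for $i>e$, with an integer $C>c+e$. For each of the three sets $B$, every monomial of the same multidegree outside $B$ outweighs every monomial in $B$ by more than $c$. So $B$ is the unique optimal set, and $J$ contains
\[x_{li}\ \ (i>e),\qquad x_{li}x_{l'j}\ \ (l\ne l',\ i,j\ge1),\qquad x_{li}x_{lj}\ \ (i,j\ge2).\]
Among the monomials of multidegree $u$ divisible by none of these, one has empty support, $eu_l$ have support $\{l\}$, and there are no others. Their number is $1+e|u|=h(|u|)$. Hence the listed monomials generate $J$.

\smallskip
\noindent\emph{The converse for hypersurfaces.} Let $e=d-1=r+1$, and let $F\in\Sym^eL^*$ be a primitive equation of $X$. We choose a strict uniform weight such that
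\begin{equation}\label{eq-concave}
\sum_lu_lw_{m_l}<\sum_lu_lw_{u_l}
\end{equation}
whenever $|u|=e$, $|m|\le e$, $m\ne u$, and $m_l=0$ for all $l$ with $u_l=0$. These are finitely many strict homogeneous linear inequalities, even as $n$ varies, so it suffices to find a real solution. Take $w_i=C+\log i$ for $i\ge1$, with $C>(e-1)\log e$. If $m_l=0<u_l$ for some $l$, the left side of \eqref{eq-concave} is at most $(e-1)(C+\log e)<eC$, while the right side is at least $eC$. Otherwise \eqref{eq-concave} follows from
\[\sum_{u_l>0}u_l\log(m_l/u_l)<\sum_{u_l>0}(m_l-u_l)\le0.\]

For $|u|=e$ put $\mu_u=\prod_lx_{l,u_l}^{u_l}$, and expand $F$ in the basis of Corollary~\ref{cor-basis} for the multidegree $u$. A basis monomial not vanishing at the point $E_u$ involves only variables $x_{li}$ with $i\ge u_l$. Its level has sum at most $e$, so it equals $\mu_u$. Since $E_u$ does not lie on $X_k$, the coefficient of $\mu_u$ is a unit. Every other basis monomial has smaller weight than $\mu_u$: this is clear if its level is $u$, and follows from \eqref{eq-concave} otherwise. Multiplying the expansion by $\pi^{w(\mu_u)}$ and reducing modulo $\pi$, we obtain $\mu_u\in J$.

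A monomial outside $Z_{d-1}$ that is divisible by $\mu_u$ has level exactly $u$. In multidegree $v$ there are $\prod_l\binom{v_l}{u_l}$ such monomials, and the sum of these numbers over $|u|=e$ is $\binom{|v|}{e}$. The quotient by $Z_{d-1}+\langle\mu_u:|u|=e\rangle$ therefore has Hilbert function
\[\binom{|v|+e}{e}-\binom{|v|}{e}=h(|v|).\]
This monomial ideal is contained in $J$, so it equals $J$.\qed

\section{Syzygy bundles on curves}\label{sec-syz}
For a curve $X$, Theorem~\ref{thm-main} says that the reduced special fibre consists of the $n+1$ concurrent lines $\Pi_{\eps_l}$. This is the star-like reduction assumed in \cite[Proposition~4.14]{Hahn}. The construction of bundles given there, which comes from \cite[Theorem~4.3]{HW}, now applies in every embedding dimension and every residue characteristic. We include the short argument.

\begin{corollary}
Let $X$ be a curve, $\ell$ an $X$-transversal frame, $w$ a strict weight and $\gamma\in\N^{n+1}$. For each $l$, let $F_l\in\OK[x]$ have multidegree $\gamma-\gamma_l\eps_l$, and suppose that its coefficient of $\prod_{j\ne l}x_{j0}^{\gamma_j}$ is a unit. Let $f_l$ be the image of $F_l$ under \eqref{eq-subst}. Then
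\[\mathrm{Syz}(f_0,\dots,f_n)(|\gamma|)=\ker\Bigl(\bigoplus_l\mathcal O_X(\gamma_l)\xrightarrow{(f_l)}\mathcal O_X(|\gamma|)\Bigr)\]
extends to a vector bundle on $X(\Gamma)$ which is trivial on every reduced component of the special fibre.
\end{corollary}

\begin{proof}
The $F_l$ define a map $\bigoplus_l\mathcal O(\gamma_l\eps_l)\to\mathcal O(\gamma)$ on $X(\Gamma)$. On $\Pi_{\eps_l}$ the section $F_l$ is a non-zero constant. The map is thus surjective along the special fibre, and hence everywhere by properness. Its kernel is a vector bundle, whose restriction to $\Pi_{\eps_l}$ is isomorphic to the trivial bundle $\bigoplus_{j\ne l}\mathcal O(\gamma_j\eps_j)|_{\Pi_{\eps_l}}$.
\end{proof}

In particular, let $K$ be a finite extension of $\mathbb Q_p$, for any prime $p$, and let $X$ be smooth and geometrically connected. Then these bundles have strongly semistable reduction of degree zero in the sense of \cite{DW}.

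\begin{thebibliography}{CHSW11}
\bibitem[Bri03]{Brion} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, in: Commutative algebra (Grenoble/Lyon, 2001), Contemp. Math. 331, 2003.
\bibitem[CCC22]{CCC} A.~Caminata, Y.~Cid-Ruiz and A.~Conca, \emph{Multidegrees, prime ideals, and non-standard gradings}, arXiv:2208.07238.
\bibitem[CHSW11]{CHSW} D.~Cartwright, M.~H\"abich, B.~Sturmfels and A.~Werner, \emph{Mustafin varieties}, Selecta Math. 17 (2011).
\bibitem[CS10]{CS} D.~Cartwright and B.~Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010).
\bibitem[CS13]{CaS} G.~Caviglia and E.~Sbarra, \emph{Generic circuits sets and general initial ideals with respect to weights}, arXiv:1309.5348.
\bibitem[Con07]{Conca} A.~Conca, \emph{Linear spaces, transversal polymatroids and ASL domains}, J. Algebraic Combin. 25 (2007).
\bibitem[DW05]{DW} C.~Deninger and A.~Werner, \emph{Vector bundles on $p$-adic curves and parallel transport}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).
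\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem[Got78]{Got} G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. 158 (1978).
\bibitem[Hah20]{Hahn} M.~A.~Hahn, \emph{Mustafin models of projective varieties and vector bundles}, arXiv:2006.08050.
\bibitem[HL17]{HL} M.~A.~Hahn and B.~Li, \emph{Mustafin varieties, moduli spaces and tropical geometry}, arXiv:1707.01216.
\bibitem[HW19]{HW} M.~A.~Hahn and A.~Werner, \emph{Strongly semistable reduction of syzygy bundles on plane curves}, arXiv:1907.02466.
\bibitem[IVY20]{IVY} Y.~Ishihara, T.~Vaccon and K.~Yokoyama, \emph{On FGLM algorithms with tropical Gr\"obner bases}, arXiv:2009.02067.
\bibitem[KSZ92]{KSZ} M.~Kapranov, B.~Sturmfels and A.~Zelevinsky, \emph{Chow polytopes and general resultants}, Duke Math. J. 67 (1992).
\bibitem[Lec57]{Lech} C.~Lech, \emph{On the associativity formula for multiplicities}, Ark. Mat. 3 (1957).
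\bibitem[Mac01]{Mac} D.~Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. 129 (2001).
\bibitem[Mum72]{Mum} D.~Mumford, \emph{An analytic construction of degenerating curves over complete local rings}, Compositio Math. 24 (1972).
\bibitem[Mus78]{Mus} G.~A.~Mustafin, \emph{Nonarchimedean uniformization}, Math. USSR-Sb. 34 (1978).
\end{thebibliography}

\end{document}
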